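\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}\newcommand{\cZ}{\mathcal Z}
\newcommand{\bD}{\mathbf D}\newcommand{\fe}{\mathfrak e}
\newcommand{\ep}{\varepsilon}\newcommand{\vt}{\vartheta}

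\begin{document}
\title[Almost sure invariance principle for a passive tracer]{Almost sure invariance principle for a passive tracer in a two dimensional Navier--Stokes flow with a degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study particles transported by the two dimensional stochastic Navier--Stokes flow on a torus. Komorowski, Peszat and Szarek proved a weak law of large numbers and a central limit theorem for such a particle when every Fourier mode is forced. We require only two non-parallel forced wave vectors, and take the initial vorticity in the invariant subspace generated by the noise. We show that the Stokes drift vanishes, that the effective diffusivity is positive definite and that the central limit theorem holds with an error $O(1/T)$. Furthermore, for almost every fixed realization of the flow a cloud of particles obeys the invariance principle. Consequently the transport equation without molecular diffusion homogenizes almost surely to a non-degenerate heat equation.
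\end{abstract}
\maketitle

\section{Introduction}

Let $u$ be the velocity of an incompressible fluid on $\T^2=\R^2/\Z^2$, governed by the Navier--Stokes equations (N.S.E.)
\begin{equation}\label{nse}
\partial_tu+u\cdot\nabla u=\Delta u-\nabla{\rm p}+{\rm F},\qquad \nabla\cdot u=0,
\end{equation}
where the force ${\rm F}$ is Gaussian, white in time and homogeneous in space. A passive tracer released at $x_0\in\R^2$ moves according to
\begin{equation}\label{ode}
\dot x(t)=u(t,x(t)),\qquad x(0)=x_0 .
\end{equation}
Komorowski, Peszat and Szarek \cite{KPS} proved that, if all the Fourier modes are forced, then $x(T)/T$ converges in probability to a constant $v_*$ and $(x(T)-v_*T)/\sqrt T$ converges in law, together with its second moments, to a normal vector with some covariance $\bD$. Their theorem gives no rate and does not exclude $\bD=0$. It also concerns only the \emph{annealed} law, that is, the law averaged over all realizations of the fluid.

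Our purpose is to show that the motion is truly diffusive, and that the diffusion can be seen in a single realization. We keep the regularity assumption on the noise made in \cite{KPS}, but ask only that the forced wave vectors, finitely or infinitely many, do not lie on one line. This condition cannot be dropped. The initial vorticity is taken from the invariant subspace generated by the noise. That subspace is the whole phase space in the setting of \cite{KPS}, and also under the hypoellipticity condition of Hairer and Mattingly \cite{HM}. In Theorem \ref{main1} we prove that $v_*=0$, that $\bD$ is positive definite, and that the normal approximation has an error $O(1/T)$. Theorem \ref{main2} is the \emph{quenched} invariance principle: if the realization of $u$ is fixed and only $x_0$ is random, then almost surely the rescaled trajectory converges in law to a Brownian motion with the same covariance $\bD$.

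The proofs rest on a spectral gap for three Markov processes, in which the vorticity is coupled with one particle, with a tangent vector, and with two particles (Theorem \ref{gap}). As in \cite{HM,HM1}, the key is a gradient estimate obtained by an approximate integration by parts. We derive it with no quantitative bound on the Malliavin matrix. It is enough to know that the derivative with respect to the noise has a dense range; the control is then chosen among cylindrical functionals by compactness (Section \ref{sec-grad}). This is why an arbitrary set of forced modes can be allowed. A controllability argument shows that the asymptotic variances cannot vanish (Section \ref{sec-var}). For one particle this gives $\bD>0$. For the tangent vector it gives a positive Lyapunov exponent, which is what the two-particle process requires (Section \ref{sec-two}).

The closest results obtained since \cite{KPS} concern mixing on the torus. Bedrossian, Blumenthal and Punshon-Smith \cite{BBP1,BBP2} proved positivity of the Lagrangian Lyapunov exponent and exponential mixing of the two-point motion for the N.S.E. with a sufficiently regular non-degenerate noise. Cooperman and Rowan \cite{CR} did so for finitely many modes satisfying the condition of \cite{HM}; see also \cite{ACF,CZ,NZZ}. For those noises the mixing assertion of Theorem \ref{gap} is thus essentially known, and an annealed central limit theorem with a possibly degenerate covariance is within reach of general criteria such as \cite{KW}. Slower rates in the central limit theorem, for Eulerian observables, appear in \cite{Sh,LL}. Quenched central limit theorems were proved by Dolgopyat, Kaloshin and Koralov \cite{DKK} for velocity fields that are white in time, and by DeWitt and Dolgopyat \cite{DD} for independent random maps. We know of no earlier proof, for the flow \eqref{nse} with any white noise, of the positivity of $\bD$, of the rate $1/T$, or of a quenched limit theorem for the tracer.

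Several ideas are borrowed. The density of the range goes back to Mattingly and Pardoux \cite{MP}, and our proof of it uses roughness of the noise in the spirit of \cite{FS}. That density alone can produce mixing was shown for bounded noises in \cite{KNS}. Control by shear flows is used in \cite{BBP1}, and negative powers of the distance serve as Lyapunov functions in \cite{BS,DKK,BBP2,CR}. The limit theorems are obtained by the Nagaev--Guivarc'h method, see \cite{HH}, and by the second moment argument of Bolthausen and Sznitman \cite{BSz}.

\section{Preliminaries}

\subsection{Function spaces and operators}
Let $e_k(x)=e^{2\pi ik\cdot x}$ for $k\in\Z^2_*:=\Z^2\setminus\{0\}$. We write $H$ for the space of real, mean zero functions in $L^2(\T^2)$, with the norm $|\cdot|$, and $H^s$ for the Sobolev spaces with norms $|w|_s=|(-\Delta)^{s/2}w|$. Put $V=H^1$, $\|w\|=|w|_1$ and $\fe_\nu(w)=\exp\{\nu|w|^2\}$. Linear maps are extended to complex arguments without comment. With $k^\perp=(k_2,-k_1)$ define
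$$
\cK e_k=\frac{k^\perp e_k}{2\pi i|k|^2},\qquad B(f,g)=\cK f\cdot\nabla g,\qquad B_s(f,g)=B(f,g)+B(g,f).
$$
The Sobolev and Ladyzhenskaya inequalities give
\begin{equation}\label{bil}
|B(f,g)|\le C\|f\|\|g\|,\quad |B(f,g)|^2\le C|f|^2\|g\||g|_2,\quad \|B(f,g)\|\le C\|f\||g|_2 .
\end{equation}
If $[\cdot,\cdot]$ denotes the Lie bracket of vector fields, then
\begin{equation}\label{alg}
\begin{aligned}
B_s(e_l,e_k)&=(l^\perp\cdot k)(|l|^{-2}-|k|^{-2})e_{k+l},\\
[l^\perp e_l,k^\perp e_k]&=2\pi i(l^\perp\cdot k)(k+l)^\perp e_{k+l}.
\end{aligned}
\end{equation}
Constants $C,c>0$ and $\sigma\in(0,1)$ may change from line to line.

\subsection{The noise and the forced modes}
Let $W$ be a cylindrical Wiener process on $H$ and let $Qe_k=q_ke_k$, where $q_{-k}=q_k\ge0$. The law of $QW$ is invariant under translations and under the reflection $x\mapsto-x$. Throughout the paper we assume that
\begin{equation}\label{hyp}
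\sum_k|k|^2q_k^2<+\infty\quad\mbox{and}\quad \cZ:=\{k:q_k\ne0\}\mbox{ is not contained in a line.}
\end{equation}
The first condition says that $Q:H\to V$ is Hilbert--Schmidt, as in \cite{KPS}. Let $\Lambda$ be the group generated by $\cZ$, and let
$$
\Lambda'=\{x\in\R^2:k\cdot x\in\Z\mbox{ for all }k\in\Lambda\},\qquad r(x,y)={\rm dist}(y-x,\Lambda')\le1 .
$$
If all the elements of $\cZ$ have the same length (the \emph{circle case}), we let $H_\cZ$ be the space of $w\in H$ with Fourier support in $\cZ$. Otherwise (the \emph{lattice case}) $H_\cZ$ is the space of $w\in H$ with Fourier support in $\Lambda$. Thus $H_\cZ=H$ exactly when $\cZ$ generates $\Z^2$ and contains vectors of two different lengths. An example is $\cZ=\{\pm(1,0),\pm(1,1)\}$.

The next lemma is Proposition 4.4 of \cite{HM}. It is stated there for finite sets, and the general case follows by passing to a finite generating subset.

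\begin{lemma}\label{comb}
Suppose that a symmetric set $\cZ_0\subset\Z^2_*$ contains two non-parallel vectors of different lengths. Then every non-zero element of the group generated by $\cZ_0$ can be reached from $\cZ_0$ by finitely many steps $k\mapsto k+l$ with $l\in\cZ_0$, $l^\perp\cdot k\neq0$ and $|l|\ne|k|$.
\end{lemma}

In the lattice case $\cZ$ itself satisfies the hypothesis of the lemma.

\section{Formulation of the main results}

\subsection{The vorticity and the trajectory process}
We write \eqref{nse} as $u=\cK\xi$, where
\begin{equation}\label{vort}
d\xi=[\Delta\xi-B(\xi,\xi)]dt+QdW,\qquad \xi(0)=w\in H_\cZ .
\end{equation}
This equation has a unique solution with paths in $C([0,T];H)\cap L^2(0,T;V)$ for all $T$, and the solutions form a Markov family, see e.g. \cite{KS}. By \eqref{alg} they stay in $H_\cZ$.

We shall see in Proposition \ref{mom} that $\int_0^T\|\nabla u\|_\infty dt<+\infty$ a.s. Hence \eqref{ode} has a unique solution $x(t;x_0)$ for all $x_0$ simultaneously. The resulting flow preserves area and commutes with translations by $\Lambda'$. Set
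$$
S_t=S_t(x_0):=x(t;x_0)-x_0,\qquad X_T(t;x_0):=T^{-1/2}S_{Tt}(x_0).
$$

\subsection{Limit theorems}
\begin{theorem}\label{main1}
Assume \eqref{hyp}. There is a symmetric, positive definite matrix $\bD$, depending only on $Q$, with the following properties. Let $\beta$ be a Brownian motion with covariance $\bD$. For each $\nu>0$ there is $C>0$ such that for all $w\in H_\cZ$, $x_0\in\R^2$ and $T\ge1$:
\begin{itemize}
\item[1)] (Vanishing of the drift) $|\E S_T|\le C\fe_\nu(w)$, and $S_T/T\to0$ a.s. as $T\to+\infty$.
\item[2)] (Asymptotic variance) $|\E[S_T\otimes S_T]-T\bD|\le C\fe_\nu(w)$.
\item[3)] (Central and local limit theorems) For every convex Borel set $A\subset\R^2$,
\begin{equation}\label{BE}
\Big|\P\Big[\frac{S_T-\E S_T}{\sqrt T}\in A\Big]-\P[\beta(1)\in A]\Big|\le\frac{C\fe_\nu(w)}T .
\end{equation}
If $A$ is also bounded, then $T\,\P[S_T\in A]\to{\rm area}(A)/(2\pi\sqrt{\det\bD})$.
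\item[4)] (Invariance principle) $X_T(\cdot\,;x_0)$ converges in law to $\beta$ in $C([0,1];\R^2)$.
\end{itemize}
\end{theorem}

Taking $\cZ=\Z^2_*$ and integrating over $w$, we recover the main theorem of \cite{KPS}, with $v_*=0$.

For a probability measure $m$ on $\R^2$ let $\cQ^m_T$ be the image of $m$ under $x_0\mapsto X_T(\cdot\,;x_0)$. It is a probability measure on $C([0,1];\R^2)$ that depends on the realization of the fluid. Let $\cQ$ be the law of $\beta$.

\begin{theorem}\label{main2}
Assume \eqref{hyp} and let $w\in H_\cZ$. Then, as $T\to+\infty$:
\begin{itemize}
\item[1)] (Almost sure invariance principle) $\cQ_T^m\to\cQ$ weakly, a.s., provided that
\begin{equation}\label{energy}
\iint\log\log\frac{3}{r(x,y)}\,m(dx)m(dy)<+\infty .
\end{equation}
On a single event of probability one the convergence holds for all absolutely continuous $m$.
\item[2)] (Convergence in probability) $\cQ^m_T\to\cQ$ weakly, in probability, if and only if $m$ has no atoms.
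\item[3)] (Rate) If $\iint r^{-a}\,dm\,dm<+\infty$ for some $a>0$, then for each Schwartz function $f$,
$$
\E\Big|\int f(X_T(1;x))\,m(dx)-\E f(\beta(1))\Big|^2=O(1/T).
$$
\end{itemize}
\end{theorem}

\begin{corollary}\label{homog}
Under the same assumptions the following holds almost surely. For all $\varrho_0\in L^2(\R^2)$ and $t>0$, the solution of
$$
\partial_t\varrho^\ep+\ep^{-1}u(t/\ep^2,x/\ep)\cdot\nabla\varrho^\ep=0,\qquad\varrho^\ep(0)=\varrho_0,
$$
converges at time $t$, weakly in $L^2(\R^2)$ as $\ep\to0$, to the solution of $\partial_t\varrho=\frac12\nabla\cdot(\bD\nabla\varrho)$, $\varrho(0)=\varrho_0$.
\end{corollary}

If $\cZ\subset\R k$ and $w=0$, then $k\cdot u\equiv0$ and so $k\cdot S_t\equiv0$. For a fluid initially at rest, the geometric condition in \eqref{hyp} is therefore necessary and sufficient for a non-degenerate diffusive limit. When $H_\cZ\ne H$ we prove nothing about $w\notin H_\cZ$. In that situation \eqref{vort} is expected to have several invariant measures at large Reynolds numbers, see Section 2 of \cite{HM}.

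\section{Lagrangian processes}\label{sec-lag}

From now on $H$, $V$ and $H^s$ stand for their intersections with $H_\cZ$.

\subsection{The one-point, tangent and two-point processes}
In each of the three cases below, $M$ is a connected open subset of a Euclidean space $\mathsf E$. A function $f$ with $u=\cK f$ defines a vector field $\Theta_f$ on $M$. We also specify a group $\Gamma$ acting on $M$, a norm on tangent vectors, a map $\ell:M\to\R^d$ and a weight $U\ge1$.

\smallskip\noindent\emph{One-point process.} Here $M=\R^2$, $p=x$, $\Theta_f=u(x)$, and $\Gamma=\Lambda'$ acts by translations. The norm is $|\delta x|$, $\ell=x$ and $U=1$.

\smallskip\noindent\emph{Tangent process.} Here $M=\R^2\times(\R^2\setminus\{0\})$, $p=(x,v)$ and $\Theta_f=(u(x),\nabla u(x)v)$. The group $\Gamma$ translates $x$ by $\Lambda'$ and multiplies $v$ by positive numbers. The norm is $|\delta x|+|\delta v|/|v|$, $\ell=\log|v|$ and $U=1$.

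\smallskip\noindent\emph{Two-point process.} Here $M=\{(x,y):r(x,y)>0\}$, $\Theta_f=(u(x),u(y))$ and $\Gamma=\Lambda'\times\Lambda'$. The norm is $|\delta x|+|\delta y-\delta x|/r$, $\ell=(x,y)$ and $U=r^{-a}$, where $a\in(0,1)$ will be small.

\smallskip
Let $\dot p_t=\Theta_{\xi(t)}(p_t)$ and
$$
Z_t=(\xi(t),p_t),\qquad Z_0=z=(w,p),\qquad S_t=\ell(p_t)-\ell(p).
$$
The dynamics, the norm, $U$ and $S_t$ are $\Gamma$-invariant, and $D\ell$ is bounded. We regard $Z_t$ also as a Markov process on $V\times(M/\Gamma)$. The quotient $M/\Gamma$ is compact in the first two cases.

\subsection{Moment estimates and regularity}
Fix $L\ge1$ and put
$$
Y=\sup_{t\le L}|\xi(t)|^2+\int_0^L\|\xi\|^2dt,\qquad G=\int_0^L\|\nabla u\|_\infty dt .
$$
On $[0,L]$ the quantities $|v|$ and $r$ change by a factor of at most $e^{G}$. Hence
\begin{equation}\label{G}
|S_t|\le CG,\qquad U(p_t)\le e^GU(p),\qquad t\le L.
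\end{equation}
A non-negative random variable $\eta$, depending on $w$, is called \emph{tame} if for all $N,\nu>0$ we have $\E\eta^N\le C_{N,\nu}\fe_\nu(w)$ for all $w$. Sums, products and positive powers of tame variables are tame. The letter $\eta$ will denote a tame variable that may change from line to line. Define
$$
\cV(w)=(1+\|w\|)^3\fe_\nu(w),\qquad\cW(z)=\cV(w)U(p).
$$
The next two propositions are proved in the Appendix.

\begin{proposition}\label{mom}
There is $\nu_0>0$ such that for $\nu\in(0,\nu_0]$ and $w\in H$:
\begin{itemize}
\item[1)] $Y$ and $e^G$ are tame, and $\sup_{t\ge0}\E\fe_\nu(\xi(t))\le C\fe_\nu(w)$.
\item[2)] For any tame $\eta$,
\begin{equation}\label{key}
\big\{\E[\eta\,\cV(\xi(t))]^2\big\}^{1/2}\le C\fe_{\nu/4}(w),\qquad t\in[1,L].
\end{equation}
For $\eta=1$ this holds uniformly in $t\ge1$.
\item[3)] When $w$ ranges over a bounded subset of $V$, the laws of $\xi(L)$ are tight in $V$.
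\end{itemize}
\end{proposition}

Let $\cE$ be the separable Banach space of $f\in C([0,L];V)\cap L^2(0,L;H^2)$ such that $\cK f\in L^1(0,L;C^2)$. Write
$$
\zeta(t)=\int_0^te^{(t-s)\Delta}QdW(s),\qquad\cI f(t)=\int_0^te^{(t-s)\Delta}f(s)ds .
$$
For $w\in V$ let $J_{t,s}$, $t\le s$, be the solution operator on $V\times\mathsf E$ of the linearized system
\begin{equation}\label{lin}
\dot\rho=\Delta\rho-B_s(\xi,\rho),\qquad \delta\dot p=D\Theta_\xi(p)\delta p+\Theta_\rho(p).
\end{equation}
Tangent vectors are measured in the norms introduced above. Put
$$
J=J_{0,1},\qquad\cA g=\int_0^1J_{t,1}(Qg(t),0)dt,\qquad g\in L^2(0,1;H).
$$

\begin{proposition}\label{reg}
Let $w\in V$.
\begin{itemize}
\item[1)] $\zeta$ is a Gaussian element of $\cE$, and $Z_1=\cS(z,\zeta)$ for a $C^1$ map $\cS$ defined on $V\times M\times\cE$. Its derivative in $z$ is $J$, and its derivative in $\zeta$ in the direction $\cI Qg$ is $\cA g$.
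\item[2)] $\|\xi\|_\cE+\sup_{t\le1}\|J_{t,1}\|+\|\cA\|\le(1+\|w\|)^2\eta$.
\item[3)] Almost surely, $J_{t,1}$ extends to an operator $H\times\mathsf E\to V\times\mathsf E$, bounded locally uniformly in $t\in[0,1)$. In particular $J$ is compact on $V\times\mathsf E$.
\item[4)] Write the two-point process in the variables $x$ and $v=(y-x)/\tau$, and let $\tau=0$ stand for the tangent process. Then $p_1$, $J$ and $\cA$ are a.s. continuous in $(w,x,v,\tau)$ up to $\tau=0$, the last two in operator norm.
\item[5)] Let $\cS_0=\cS(\cdot,0)$. For every $z$ the sequence $\cS_0^n(z)$ converges to a point of $\{0\}\times M$.
\end{itemize}
\end{proposition}

\section{Spectral gap of the transition operators}\label{sec-gap}

For a $C^1$ function $\phi:V\times M\to\mathbb C$ let
$$
[\phi]_0=\sup\frac{|\phi|}{\cW},\qquad[\phi]_1=\sup\frac{\|D\phi\|}{\cW}.
$$
Denote by $\cB$ the Banach space of $\Gamma$-invariant $\phi$ with $\|\phi\|_\cB:=[\phi]_0+[\phi]_1<+\infty$. For $\theta\in\mathbb C^d$ define
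$$
P_\theta\phi(z)=\E\big[e^{i\theta\cdot S_1}\phi(Z_1)\big],\qquad P=P_0 .
$$

\begin{theorem}\label{gap}
Let $\nu\in(0,\nu_0]$ and let $a>0$ be sufficiently small. For each of the three processes:
\begin{itemize}
\item[1)] $\theta\mapsto P_\theta$ is an entire function with values in the bounded operators on $\cB$.
\item[2)] We have
\begin{equation}\label{drift}
P^n\cW\le C\sigma^n\cW+C,\qquad n\ge0 .
\end{equation}
\item[3)] There is an invariant probability measure $\mu_*$ on $V\times(M/\Gamma)$ such that
$$\|P^n\phi-\langle\mu_*,\phi\rangle\|_\cB\le C\sigma^n\|\phi\|_\cB,\qquad\phi\in\cB,\ n\ge0 .$$
\item[4)] For the one-point process and $\theta\in\R^2\setminus2\pi\Lambda$, the spectral radius of $P_\theta$ is less than $1$.
\end{itemize}
\end{theorem}

By parts 1) and 3), the perturbation theory of a simple isolated eigenvalue applies, see Chapter VII of \cite{Ka}. There are $\theta_0>0$, an analytic function $\lambda$ and an analytic family of rank one spectral projections $\Pi_\theta$ such that, in operator norm,
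\begin{equation}\label{pert}
P_\theta^n=e^{n\lambda(\theta)}\Pi_\theta+O(\sigma^n),\qquad\theta\in\mathbb C^d,\ |\theta|\le\theta_0 .
\end{equation}
We put $h_\theta=\Pi_\theta1$, so that $h_0=1$, and write
\begin{equation}\label{taylor}
\lambda(\theta)=ib\cdot\theta-\tfrac12\theta\cdot\Sigma\theta+O(|\theta|^3).
\end{equation}
Since $\overline{P_\theta\phi}=P_{-\bar\theta}\bar\phi$, the function $\lambda$ is real for imaginary $\theta$. Hence $b$ and the symmetric matrix $\Sigma$ are real.

\begin{theorem}\label{pos}
For the one-point and tangent processes $\Sigma$ is positive definite.
\end{theorem}

We define $\bD$ to be the matrix $\Sigma$ of the one-point process. Theorems \ref{gap} and \ref{pos} are proved in Section \ref{sec-proofs}.

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

In this section we consider the one- and two-point processes, with $w\in H$. We may assume that $\nu\le\nu_0$. Put $K=\fe_{\nu/4}(w)U(p)$ and $\varphi_T(\theta)=\E e^{i\theta\cdot S_T}$.

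\subsection{Proof of parts 1) and 2) of Theorem \ref{main1}}
The map $(w,p)\mapsto(w(-\,\cdot),-p)$ preserves the law of the dynamics and changes the sign of $S_t$. It conjugates $P_\theta$ with $P_{-\theta}$, so $\lambda$ is even and
\begin{equation}\label{even}
\lambda(\theta)=-\tfrac12\theta\cdot\Sigma\theta+O(|\theta|^4).
\end{equation}
Write $T=s+n$, where $s\in[1,2)$ and $n$ is an integer. The Markov property gives
\begin{equation}\label{markov}
\varphi_T(\theta)=\E\big[e^{i\theta\cdot S_s}P_\theta^n1(Z_s)\big].
\end{equation}
Let $c_T(\theta)=e^{-s\lambda(\theta)}\E[e^{i\theta\cdot S_s}h_\theta(Z_s)]$. This function is analytic, and by \eqref{G}, \eqref{key} and \eqref{pert},
\begin{equation}\label{char}
\varphi_T(\theta)=e^{T\lambda(\theta)}c_T(\theta)+O(K\sigma^T),\qquad c_T(0)=1,\quad|c_T(\theta)|\le CK,
\end{equation}
for complex $|\theta|\le\theta_0$. In particular $|\varphi_T(\theta)|\le CK$ for $|\theta|\le\theta_0/\sqrt T$. Cauchy's estimates at $\theta=0$ now yield
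\begin{equation}\label{moments}
|\E S_T|\le CK,\qquad|\E[S_T\otimes S_T]-T\Sigma|\le CK,\qquad\E|S_T|^6\le CKT^3 .
\end{equation}
This proves the inequalities in parts 1) and 2), and shows that $\bD$ does not depend on $\nu$.

For a single particle it follows that $\E|S_t-S_s|^6\le C\fe_\nu(w)(t-s)^3$ whenever $0\le s\le t$. If $t-s\ge1$, use \eqref{moments}, the Markov property and part 1) of Proposition \ref{mom}. If $t-s<1$, use $|S_t-S_s|^2\le C(t-s)\int_s^{s+1}\|\xi\|^2$ in place of \eqref{moments}. By Kolmogorov's criterion,
\begin{equation}\label{holder}
\E\|X_T(\cdot\,;x_0)\|_{C^{1/4}[0,2]}\le C\fe_\nu(w).
\end{equation}
Thus $\sum_j2^{-j}\E\sup_{t\le2^j}|S_t|<+\infty$, which implies that $S_T/T\to0$ a.s. \qed

\smallskip
We also note that for the two-point process
\begin{equation}\label{block}
\Sigma=\begin{pmatrix}\bD&0\\0&\bD\end{pmatrix}.
\end{equation}
The diagonal blocks are identified by \eqref{moments}. The flow preserves area and $u$ has mean zero, so $\int_{\R^2/\Lambda'}S_T(x)dx=0$ a.s. Integrating the second bound of \eqref{moments} over $(x,y)\in(\R^2/\Lambda')^2$, where $U$ is integrable, and letting $T\to+\infty$, we find that the off-diagonal blocks vanish.

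\subsection{Proof of part 3) of Theorem \ref{main1}}
Here we deal with the one-point process.

\begin{lemma}\label{cramer}
For each $\theta_1\in(0,\theta_0]$ there is $\theta_2>0$ such that $|\varphi_T(\theta)|\le CK(1+|\theta|)\sigma^T$ whenever $|\theta|\ge\theta_1$ and $|{\rm Im}\,\theta|\le\theta_2$.
\end{lemma}
\begin{proof}
Write $\theta=\theta'+2\pi k$, where $2\pi k$ is a point of $2\pi\Lambda$ nearest to ${\rm Re}\,\theta$. Regard $e_k(x)$ as an element of $\cB$. Its norm is at most $C(1+|k|)$, and $P_\theta^n1=e_{-k}P^n_{\theta'}e_k$. By \eqref{markov} it is enough to prove that $\|P^n_{\theta'}e_k\|_\cB\le C\sigma^n\|e_k\|_\cB$.

Suppose that $|\theta'|\ge\theta_1$. For $\theta_2\le\theta_1/2$ the point $\theta'$ lies within $\theta_2$ of a fixed compact subset of $\R^2\setminus2\pi\Lambda$. At each point of that set some power of the operator has norm less than $1/2$, by part 4) of Theorem \ref{gap}. This persists in a complex neighborhood, and a finite covering gives the bound.

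Suppose that $|\theta'|<\theta_1$, so that $k\ne0$. The operators $\phi(w,x)\mapsto\phi(w(\cdot+y),x-y)$, $y\in\R^2$, commute with $P_{\theta'}$ and hence with $\Pi_{\theta'}$. They fix $h_{\theta'}=\Pi_{\theta'}1$ and multiply $\Pi_{\theta'}e_k$ by $e_k(-y)$. Since $\Pi_{\theta'}e_k$ is a multiple of $h_{\theta'}$, it vanishes, and the bound follows from \eqref{pert}.
\end{proof}

We may assume that $T$ is large and $T\ge K^4=\fe_\nu(w)$, for otherwise \eqref{BE} is trivial. Let $\psi_T$ be the characteristic function of $\bar S_T=(S_T-\E S_T)/\sqrt T$. We claim that for $|{\rm Im}\,\vt|\le1$,
\begin{equation}\label{psi}
\big|\psi_T(\vt)-e^{-\vt\cdot\bD\vt/2}\big|\le CK^3\big\{T^{-1}e^{-c|\vt|^2}+(1+|\vt|)\sigma^T\big\}.
\end{equation}
Put $\theta=\vt/\sqrt T$ and fix a small $\theta_1$. By \eqref{moments} we have $|e^{-i\theta\cdot\E S_T}|\le C$. For $|\theta|\ge\theta_1$ the claim therefore follows from Lemma \ref{cramer}. Let $|\theta|<\theta_1$. Differentiating \eqref{char} we get $\nabla c_T(0)=i\E S_T+O(K\sigma^T)$. Taylor's formula and \eqref{even} then give
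$$
c_T(\theta)e^{-i\theta\cdot\E S_T}=1+O(K^3|\theta|^2+K\sigma^T),\qquad
\big|e^{T\lambda(\theta)}-e^{-\vt\cdot\bD\vt/2}\big|\le CT^{-1}e^{-c|\vt|^2}.
$$
Together with \eqref{char} this proves \eqref{psi}.

Let $\cN$ be an independent standard normal vector. Denote by $f_T$ and $g_T$ the densities of $\bar S_T+T^{-2}\cN$ and $\beta(1)+T^{-2}\cN$. In the Fourier inversion formula at a point $y$, shift the contour to ${\rm Im}\,\vt=-y/|y|$. From \eqref{psi} we obtain
\begin{equation}\label{dens}
|f_T(y)-g_T(y)|\le CK^3(T^{-1}+T^6\sigma^T)e^{-|y|}\le CK^3T^{-1}e^{-|y|}.
\end{equation}
Up to the error $\P[|\cN|\ge T]$, the probability $\P[\bar S_T\in A]$ lies between the integrals of $f_T$ over the inner and the outer $1/T$-parallel sets of $A$. A fixed non-degenerate normal law gives mass $O(1/T)$ to the $1/T$-neighborhood of the boundary of a convex set, uniformly in the set. Also, $g_T$ is within $O(T^{-4})$ of the density of $\beta(1)$ in $L^1$. Hence \eqref{BE} follows from \eqref{dens}.

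For the local theorem apply the same two-sided bound to $(A-\E S_T)/\sqrt T$. Its parallel sets shrink to the origin and have area ${\rm area}(A)/T+O(T^{-3/2})$. On them $f_T$ tends uniformly to $(2\pi\sqrt{\det\bD})^{-1}$. \qed

\subsection{Proof of part 4) of Theorem \ref{main1}}
We prove a stronger statement about two particles. Let $\beta'$ be an independent copy of $\beta$.

\begin{proposition}\label{pair}
There is $\gamma>0$ such that, for any $1$-Lipschitz $F:C([0,1];\R^4)\to[-1,1]$, any $T\ge1$ and any $x,y$ with $r(x,y)\ge e^{-\sqrt T}$,
$$
\big|\E F(X_T(\cdot\,;x),X_T(\cdot\,;y))-\E F(\beta,\beta')\big|\le C\fe_\nu(w)T^{-\gamma}.
$$
\end{proposition}
\begin{proof}
First let $z\in V\times M$, so that $K\le\cW(z)$. For all $\vt\in\R^4$,
$$
\big|\varphi_n(\vt/\sqrt n)-e^{-\vt\cdot\Sigma\vt/2}\big|\le C\cW(z)(1+|\vt|)^4n^{-1/2}.
$$
This follows from \eqref{even} and \eqref{char} when $n$ is large and $|\vt|\le n^{1/8}$, and it is trivial otherwise.

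Let $f:\R^4\to[-1,1]$ be $2$-Lipschitz and let $\cN$ be centered normal with covariance $\Sigma$. Cut $f$ off outside the ball of radius $R\ge1$ and mollify it on the scale $1/R$. By \eqref{moments} this changes $\E f(S_n/\sqrt n)$ and $\E f(\cN)$ by at most $C\cW(z)/R$. For the new function $f_R$, the integral $\int(1+|\vt|)^4|\hat f_R|d\vt$ is bounded by a constant times a fixed power of $R$. Taking for $R$ a small power of $n$, we find $\gamma_0\in(0,1/2]$ such that
\begin{equation}\label{oneblock}
|\E f(S_n/\sqrt n)-\E f(\cN)|\le C\cW(z)n^{-\gamma_0}.
\end{equation}

Now let $w\in H$, $N=\lfloor T^{\gamma_0/4}\rfloor$ and $n=\lceil T/N\rceil\ge T^{7/8}$. Replace the paths in both expectations by their linear interpolations at the times $jn/T$, $0\le j\le N$. By \eqref{holder} the error is at most $C\fe_\nu(w)N^{-1/4}$. The functional $F$ becomes a function of the vectors
$$
\Delta_j=(S_{jn}-S_{(j-1)n})/\sqrt n,\qquad1\le j\le N,
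$$
with Lipschitz constant at most $2N^{-1/2}$ in each of them.

Replace $\Delta_N,\Delta_{N-1},\dots,\Delta_1$, in this order, by independent copies of $\cN$. For $j\ge2$ condition on the past up to time $(j-1)n$ and use \eqref{oneblock}. By \eqref{drift} and \eqref{key} the error of this step is at most
$$
Cn^{-\gamma_0}\E\cW(Z_{(j-1)n})\le Cn^{-\gamma_0}\fe_\nu(w)\big(1+\sigma^ne^{a\sqrt T}\big)\le Cn^{-\gamma_0}\fe_\nu(w).
$$
For $j=1$ the Lipschitz bound gives an error $C\fe_\nu(w)N^{-1/2}$. By \eqref{block} the resulting polygon has the law of the interpolation of $(\beta,\beta')$. The total error is at most $C\fe_\nu(w)(N^{-1/4}+Nn^{-\gamma_0})$, as required.
\end{proof}

Part 4) follows by taking $F$ that depends only on the first particle. \qed

\subsection{Proof of Theorem \ref{main2}}
Let $F$ be bounded and Lipschitz on $C([0,1];\R^2)$, with $\E F(\beta)=0$. Proposition \ref{pair}, applied to a multiple of $F\otimes F$, gives
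\begin{equation}\label{var}
\E\langle\cQ_T^m,F\rangle^2\le C_F\Big\{\fe_\nu(w)T^{-\gamma}+(m\otimes m)\big[r<e^{-\sqrt T}\big]\Big\}.
\end{equation}
Weak convergence to $\cQ$ is determined by countably many such $F$.

\subsubsection*{Part 1)} The number of $j\ge0$ with $r<\exp\{-2^{j/2}\}$ is at most $C\log\log(3/r)$. Under \eqref{energy} the right hand side of \eqref{var} is therefore summable along $T=2^j$, and $\cQ^m_{2^j}\to\cQ$ a.s.

Any $T\ge1$ can be written as $s2^j$ with $s\in[1/2,1]$. Then $\cQ_T^m$ is the image of $\cQ^m_{2^j}$ under the map $\omega\mapsto s^{-1/2}\omega(s\,\cdot)$. This map is jointly continuous in $(s,\omega)$ and preserves $\cQ$. Passing to subsequences along which $s$ converges, we conclude that $\cQ^m_T\to\cQ$ on the same event.

Bounded, compactly supported densities satisfy \eqref{energy}, and countably many of them are $L^1$-dense among all densities. Since $m\mapsto\cQ_T^m$ does not increase the total variation distance, the last assertion follows.

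\subsubsection*{Part 2)} If $m$ has no atoms, then $(m\otimes m)[r=0]=0$ and the right hand side of \eqref{var} tends to $0$. If $m$ has an atom of mass $c$, then every $\cQ^m_T$ has an atom of mass at least $c$. By tightness, a weak limit of such measures has an atom too, so it cannot be $\cQ$.

\subsubsection*{Part 3)} We may decrease $a$ so that Theorem \ref{gap} applies. For real $\vt$ let
$$
\hat q(\vt)=\int e^{i\vt\cdot X_T(1;x)}m(dx),\qquad g(\vt)=e^{-\vt\cdot\bD\vt/2},\qquad\theta=\vt/\sqrt T .
$$
Then $\E|\hat q|^2$ is the $m\otimes m$-average of the two-point function $\varphi_T(\theta,-\theta)$, and ${\rm Re}\,\E\hat q$ is the $m$-average of the even part of the one-point function $\varphi_T(\theta)$. Both are even in $\theta$. In \eqref{char} we may thus replace the averaged $c_T$ by its even part, which is $1+O(|\theta|^2)$. By \eqref{even} and \eqref{block},
$$
\big|\E|\hat q|^2-g^2\big|+\big|{\rm Re}\,\E\hat q-g\big|\le C(1+|\vt|)^4/T
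$$
for large $T$ and $|\vt|\le T^{1/4}$. For the remaining $\vt$ this is trivial. Hence $\E|\hat q-g|^2\le C(1+|\vt|)^4/T$, and we finish by Fourier inversion and Minkowski's inequality. \qed

\subsection{Proof of Corollary \ref{homog}}
The $L^2$ norm of $\varrho^\ep$ is conserved, so we may assume that $\varrho_0$ and the test function $f$ are continuous and compactly supported. Let $m$ be the Lebesgue measure on $[0,1]^2$ and $T=t/\ep^2$. Splitting the plane into squares of side $\ep$ and using uniform continuity, we get
\begin{align*}
\int\varrho^\ep(t)f\,dx&=\int\varrho_0(x)f\big(x+\sqrt t\,X_T(1;x/\ep)\big)dx\\
&=\int\varrho_0(x)\int f\big(x+\sqrt t\,X_T(1;y)\big)m(dy)\,dx+o(1).
\end{align*}
On the event where $\cQ_T^m\to\cQ$ this tends to $\int\varrho_0(x)\E f(x+\beta(t))dx$. \qed

\section{Proof of the results from Section \ref{sec-gap}}\label{sec-proofs}

Until Section \ref{sec-two} the exponent $a\in(0,1)$ is arbitrary.

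\subsection{Proof of part 1) of Theorem \ref{gap}}
By \eqref{G}, \eqref{key} and part 2) of Proposition \ref{reg}, for every $R\ge0$,
\begin{equation}\label{super}
\Big\{\E\big[e^{R|S_1|}(1+\|J\|)\cW(Z_1)\big]^2\Big\}^{1/2}\le C_R(1+\|w\|)^2\fe_{\nu/4}(w)U(p)\le\frac{C_R\cW(z)}{1+\|w\|}.
\end{equation}
This gives the local uniform integrability needed to differentiate under the expectation and to see that the derivative is continuous. It also shows that the operator $\phi\mapsto\E[(\theta\cdot S_1)^j\phi(Z_1)]/j!$ has norm at most $C_R(|\theta|/R)^j$ on $\cB$, for all $R\ge1$. The power series of $P_\theta$ thus converges everywhere. \qed

\subsection{Controllability}
Call $\cos(2\pi k\cdot x)$ and $\sin(2\pi k\cdot x)$, $k\in\cZ$, the \emph{forced functions}.

\begin{lemma}\label{lie}
Consider the fields $\Theta_f$, where $f$ is a real trigonometric polynomial with frequencies in $\Lambda\setminus\{0\}$. They span $\mathsf E$ at every point of $M$. They belong to the Lie algebra generated by the fields of the forced functions.
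\end{lemma}
\begin{proof}
The fields $\cK f$ are $C^1$-dense among the fields $\nabla^\perp\psi$ with $\psi$ smooth and $\Lambda'$-periodic. For such a field we can prescribe the values at two distinct points of $\R^2/\Lambda'$. We can also prescribe its value and its trace free gradient at one point. This proves the first claim.

The correspondence $\cK f\mapsto\Theta_f$ preserves brackets. By \eqref{alg}, if the complexified algebra contains $\Theta_{e_k}$ and $\Theta_{e_l}$ with $l^\perp\cdot k\ne0$, then it contains $\Theta_{e_{k+l}}$. Choose non-parallel $k,l\in\cZ$ with $k\cdot l\ge0$. Then $|k+l|>|k|$, and the second claim follows from Lemma \ref{comb} applied to $\cZ\cup\{\pm(k+l)\}$.
\end{proof}

\begin{lemma}\label{rigid}
Let $\mu$ be a $P$-invariant probability measure on $V\times(M/\Gamma)$, and let $\cX\subset V\times M$ be the preimage of its support. Suppose that $\Psi,\Psi'$ are continuous on $V\times M$ and that $\Psi(Z_1)=\Psi'(z)$ a.s., for all $z$ lying over a set of full $\mu$-measure. Then $\cS_0(\cX)\subset\cX$ and $\Psi\circ\cS_0=\Psi'$ on $\cX$. Moreover, $\Psi$ and $\Psi'$ are equal to one and the same constant on $\{0\}\times M$.
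\end{lemma}
\begin{proof}
The support of the Gaussian law of $\zeta$ contains its Cameron--Martin space, which consists of the paths $\cI Qg$. The invariance of $\mu$ and the continuity of $\cS$ therefore give
\begin{equation}\label{supp}
\cS(z,\cI Qg)\in\cX,\qquad\Psi(\cS(z,\cI Qg))=\Psi'(z)
\end{equation}
for all $z\in\cX$ and $g\in L^2(0,1;H)$. Taking $g=0$ we obtain the first two assertions. By part 5) of Proposition \ref{reg}, $\cX$ contains a point $(0,p)$.

Let $f$ be a forced function, and let $s(t)$ be smooth and supported in a subinterval of $(0,1)$. Since $B(f,f)=0$, the shear flow $\xi(t)=s(t)f$ is produced by a suitable $g$. It moves $p$ along $\Theta_f$ for the time $\int s\,dt$, which is an arbitrary real number. Using disjoint subintervals we obtain any finite composition of such motions. By Lemma \ref{lie} and the Chow--Rashevskii theorem, these compositions act transitively on the connected manifold $M$. So for all $p,p'\in M$ there is $g$ with $\cS((0,p),\cI Qg)=(0,p')$. Now \eqref{supp} gives first $\{0\}\times M\subset\cX$, and then $\Psi(0,p')=\Psi'(0,p)$ for all $p,p'$.
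\end{proof}

\subsection{Density of the range of $\cA$}
Fix $z\in V\times M$.

\begin{lemma}\label{rough}
Almost surely, for almost every $t\in(0,1)$, we have $\xi(t)\in H^2$ and every forced function is a limit point in $V$ of $h^{-1/2}(\xi(t+h)-\xi(t))$ as $h\downarrow0$.
\end{lemma}
\begin{proof}
With $N_h=\int_t^{t+h}e^{(t+h-s)\Delta}QdW(s)$ we have
$$
\xi(t+h)-\xi(t)=(e^{h\Delta}-1)\xi(t)-\int_t^{t+h}e^{(t+h-s)\Delta}B(\xi,\xi)ds+N_h .
$$
For almost every $t$ we have $\xi(t)\in H^2$, and then the first term is $o(h^{1/2})$ in $V$. So is the second, because $B(\xi,\xi)\in L^2(0,1;V)$.

For a fixed $t$ the vectors $h^{-1/2}N_h$ converge in law, in $V$, to $QW(1)$. If $O$ is an open ball centered at a forced function, then $\P[QW(1)\in O]>0$. Hence, with positive probability, $j^{1/2}N_{1/j}\in O$ for infinitely many $j$. By Blumenthal's zero--one law this probability equals one. It remains to use countably many balls and Fubini's theorem.
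\end{proof}

\begin{proposition}\label{dense}
Almost surely, the range of $\cA$ is dense in $V\times\mathsf E$.
\end{proposition}
\begin{proof}
Fix a realization as in Lemma \ref{rough}. Let $L_1$ be a continuous functional vanishing on the range of $\cA$. Put $L_t=L_1J_{t,1}$ and write $L_t(f,\delta p)=\alpha_t(f)+\kappa_t(\delta p)$.

\emph{Step 1: regularity of $L_t$.} By part 3) of Proposition \ref{reg}, $L_t$ is bounded on $H\times\mathsf E$, locally uniformly in $t<1$. By \eqref{lin}, $\kappa_t$ is absolutely continuous and $\dot\kappa_t=-\kappa_tD\Theta_{\xi(t)}(p_t)$. For $f\in V$ let $(\rho(s),\delta p(s))=J_{t,s}(f,0)$. Then
\begin{equation}\label{incr}
\alpha_t(f)-\alpha_{t+h}(f)=L_{t+h}\big(\rho(t+h)-f,\delta p(t+h)\big).
\end{equation}
Both $|\dot\rho|$ and $|\rho|_2$ are square integrable in time, and $|\delta p(t+h)|\le C\int_t^{t+h}|\rho|_2ds$. Therefore
\begin{equation}\label{half}
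\alpha_{t+h}(f)-\alpha_t(f)=o(h^{1/2}),\qquad f\in V .
\end{equation}
By density, $\alpha_t(f)$ is right continuous on $[0,1)$ for all $f\in H$. If $f=e_k$, then $\rho$ is continuous in $H^2$, because $B_s(\xi,\rho)$ is square integrable in $V$. Dividing \eqref{incr} by $h$ we obtain, for every $t<1$,
\begin{equation}\label{adj}
\frac{d^+}{dt}\alpha_t(e_k)=4\pi^2|k|^2\alpha_t(e_k)+\alpha_t(B_s(\xi(t),e_k))-\kappa_t(\Theta_{e_k}(p_t)).
\end{equation}

\emph{Step 2: $\alpha_t=0$.} Since $L_1\cA=0$, we have $\alpha_t(e_k)=0$ for $k\in\cZ$ and all $t<1$. This settles the circle case. In the lattice case suppose that $\alpha_t(e_k)\equiv0$ for some $k$. By \eqref{adj} the function
$$
\chi(t):=\alpha_t(B_s(\xi(t),e_k))=\kappa_t(\Theta_{e_k}(p_t))
$$
is absolutely continuous. Take $t$ as in Lemma \ref{rough} at which $\chi$ is differentiable. Since $B_s(\xi(t),e_k)\in V$, \eqref{half} gives
$$
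\alpha_{t+h}\big(B_s(\xi(t+h)-\xi(t),e_k)\big)=\chi(t+h)-\chi(t)+o(h^{1/2})=o(h^{1/2}).
$$
The map $B_s(\cdot,e_k):V\to H$ is bounded. Dividing by $h^{1/2}$ and using Lemma \ref{rough}, we find that $\alpha_t(B_s(e_l,e_k))=0$ for all $l\in\cZ$. By right continuity this holds for every $t<1$. Now \eqref{alg} and Lemma \ref{comb} show that $\alpha_t(e_k)\equiv0$ for all $k\in\Lambda\setminus\{0\}$.

\emph{Step 3: $\kappa_t=0$.} By Step 2 and \eqref{adj}, $\kappa_t(\Theta_{e_k}(p_t))\equiv0$ for all frequencies $k$ of $H_\cZ$. In the lattice case the first claim of Lemma \ref{lie} gives $\kappa_t=0$.

In the circle case $H_\cZ$ has finite dimension. Suppose that $\kappa_t(\Theta(p_t))\equiv0$ for a smooth field $\Theta$. Differentiating, we see that the functional $f\mapsto\kappa_t([\Theta_f,\Theta](p_t))$ vanishes at $f=\xi(t)$ for all $t$. This functional is Lipschitz in $t$. As in Step 2, Lemma \ref{rough} shows that it vanishes at all forced functions. By induction $\kappa_t$ annihilates the Lie algebra of Lemma \ref{lie} at $p_t$, so again $\kappa_t=0$.

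Thus $L_1J_{t,1}=0$ for $t<1$. Letting $t\uparrow1$ we conclude that $L_1=0$.
\end{proof}

\subsection{The gradient estimate}\label{sec-grad}
In this section $\Phi$ is any $C^1$ function on $V\times M$ with $[\Phi]_0+[\Phi]_1<+\infty$. It need not be $\Gamma$-invariant.

\begin{lemma}\label{local}
For every compact $\cC\subset V$ and $\ep>0$ there is $C$ such that
$$
\|DP\Phi(z)\|\le\cW(z)\big(\ep[\Phi]_1+C[\Phi]_0\big),\qquad z\in\cC\times M .
$$
\end{lemma}
\begin{proof}
Write $W(g)=\int_0^1\langle g,dW\rangle$. A random variable is \emph{cylindrical} if it is a smooth, compactly supported function of finitely many $W(g)$. Call a random operator $\cR:V\times\mathsf E\to L^2(0,1;H)$ \emph{elementary} if it is a finite sum $\cR=\sum_jc_j\,g_j\otimes f_j$, where $c_j$ are cylindrical, and $g_j\in L^2(0,1;H)$, $f_j\in(V\times\mathsf E)^*$ are deterministic. The derivative of $\Phi(Z_1)$ in the Cameron--Martin direction $g$ is $\partial_g\Phi(Z_1)=D\Phi(Z_1)\cA g$. Gaussian integration by parts gives
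$$
DP\Phi(z)=\E\big[D\Phi(Z_1)(J-\cA\cR)\big]+\sum_j\E\big[\Phi(Z_1)\big(c_jW(g_j)-\partial_{g_j}c_j\big)\big]f_j .
$$
By \eqref{super} and the Cauchy--Schwarz inequality,
$$
\|DP\Phi(z)\|\le C\cW(z)\Big\{\big(\E\|J-\cA\cR\|^2\big)^{1/2}[\Phi]_1+C_\cR[\Phi]_0\Big\}.
$$
It therefore suffices to find finitely many elementary operators such that, at each $z$ under consideration, one of them satisfies
\begin{equation}\label{approx}
\E\|J-\cA\cR\|^2<\ep^2 .
\end{equation}

Fix $z$. Almost surely $J$ is compact and $\cA$ has a dense range. So $J$ is a norm limit of operators $\cA\cR'$ with $\cR'$ of finite rank. Let $(\cR_i)$ be a deterministic sequence that is dense among the finite rank operators. Let $I$ be the first index with $\|J-\cA\cR_I\|<\ep/2$; it is a.s. finite. Since $\E\|J\|^2<+\infty$, the operator $\sum_{i\le N}1_{[I=i]}\cR_i$ satisfies \eqref{approx} for large $N$. Since $\E\|\cA\|^4<+\infty$, we can approximate the indicators in $L^4(\P)$ by cylindrical variables and keep \eqref{approx}. This produces an elementary $\cR$.

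For this $\cR$, the variable $\|J-\cA\cR\|$ is a.s. continuous in $z$ and locally bounded in $L^4(\P)$, by Proposition \ref{reg}. Thus \eqref{approx} holds in a neighborhood of $z$. The assertion of the lemma is invariant under $\Gamma$, so a finite covering ends the proof when $M/\Gamma$ is compact. For the two-point process it covers every region $r\ge\tau_0>0$.

Near the diagonal write $y=x+\tau v$, with $|v|=1$ and $\tau=r$, and use the variables $(x,v)$. In these variables the norm on tangent vectors is that of the tangent process, as long as $\tau|v|$ is less than half the minimal distance in $\Lambda'$. For each realization this holds at times $0$ and $1$ once $\tau$ is small. By parts 2) and 4) of Proposition \ref{reg}, $\E\|J-\cA\cR\|^2$ is then continuous in $(w,x,v,\tau)$ up to $\tau=0$. Hence the finitely many operators found for the tangent process satisfy \eqref{approx} also for all $\tau\le\tau_0$, if $\tau_0$ is small. The constants $C_\cR$ do not depend on $\tau$.
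\end{proof}

\begin{proposition}\label{LY}
For every $\theta\in\R^d$ and $\ep>0$ there is $C_\ep$ such that
$$
[P_\theta^2\phi]_1\le\ep[\phi]_1+C_\ep[\phi]_0,\qquad\phi\in\cB .
$$
\end{proposition}
\begin{proof}
By \eqref{super} we have $[P\Phi]_1\le C[\Phi]_1$ and, for a compact $\cC\subset V$,
$$
\E\big[\|J\|\cW(Z_1);\ \xi(1)\notin\cC\big]\le\frac{C\cW(z)}{1+\|w\|}\,\P[\xi(1)\notin\cC]^{1/2}.
$$
By part 3) of Proposition \ref{mom} we can choose $\cC$ so that this is at most $\ep\cW(z)$ for all $z$. In the formula $DP^2\Phi(z)=\E[DP\Phi(Z_1)J]$ apply Lemma \ref{local} on the event $\xi(1)\in\cC$. We get
$$
[P^2\Phi]_1\le C\ep[\Phi]_1+C_\ep[\Phi]_0 .
$$
Finally, $P_\theta^2\phi=e^{-i\theta\cdot\ell}P^2(e^{i\theta\cdot\ell}\phi)$. Multiplication by $e^{\pm i\theta\cdot\ell}$ preserves $[\,\cdot\,]_0$ and increases $[\,\cdot\,]_1$ by at most $C|\theta|[\,\cdot\,]_0$. As $\ep$ is arbitrary, the proposition follows.
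\end{proof}

\subsection{Proof of parts 3) and 4) of Theorem \ref{gap}, given part 2)}\label{sec-spec}
Assume \eqref{drift} and let $\theta$ be real.

\subsubsection*{Tightness} For every $\ep>0$ there are $N$ and a compact set $\cC\subset V\times(M/\Gamma)$ with
\begin{equation}\label{tight}
P^N(\cW1_{\cC^c})\le\ep\cW .
\end{equation}
Indeed, by \eqref{drift} we can choose $N$ and $R$ so that $P^N\cW\le\ep\cW$ where $\cW\ge R$. For $\cW(z)\le R$ the variables $\cW(Z_N)$ are bounded in $L^2(\P)$ and the laws of $Z_N$ are tight, by Proposition \ref{mom} and \eqref{G}. This gives \eqref{tight}.

It follows from \eqref{tight} and \eqref{drift} that, for each $z$, the laws of $Z_n$, $n\ge0$, are tight. The chain is Feller, so every limit point $\mu$ of their Ces\`aro means is invariant. By \eqref{drift}, $\langle\mu,\cW\rangle<+\infty$.

\subsubsection*{The essential spectrum} By \eqref{drift}, $[P^n_\theta\phi]_0\le C[\phi]_0$. Iterating Proposition \ref{LY} with $\ep=1/2$ we see that $C_0:=\sup_n\|P_\theta^n\|<+\infty$. Take $N$ and $\cC$ from \eqref{tight} with $\ep'$ in place of $\ep$. Then
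$$
\|P_\theta^{N+2}\phi\|_\cB\le\ep\|P^N_\theta\phi\|_\cB+C_\ep[P_\theta^N\phi]_0\le(\ep C_0+\ep'C_\ep)\|\phi\|_\cB+C_\ep\sup_\cC|\phi| .
$$
Choose $\ep$, and then $\ep'$, so that $\ep C_0+\ep'C_\ep\le1/2$. By the Arzel\`a--Ascoli theorem, bounded subsets of $\cB$ are totally bounded for the seminorm $\sup_\cC|\cdot|$. Thus $P_\theta^{N+2}$ contracts the Kuratowski measure of non-compactness by the factor $1/2$. By \cite{Nu} such a factor bounds the essential spectral radius. Hence, outside a disc of radius less than $1$, the spectrum of $P_\theta$ consists of finitely many eigenvalues of finite multiplicity. Since $C_0<+\infty$, they have modulus at most $1$, and those of modulus $1$ are semisimple.

\subsubsection*{The peripheral spectrum} Suppose that $P_\theta\phi=\omega\phi$, where $|\omega|=1$ and $\phi(z_0)\ne0$. Then $|\phi|\le P^n|\phi|$ for all $n$, so $\phi$ is bounded by \eqref{drift}. An invariant measure $\mu$ obtained as above from $z_0$ satisfies $\langle\mu,|\phi|\rangle\ge|\phi(z_0)|>0$. Expanding the square we find that
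$$
\int\E\big|e^{i\theta\cdot S_1}\phi(Z_1)-\omega\phi(z)\big|^2\mu(dz)=0 .
$$
Lemma \ref{rigid} applies with $\Psi=e^{i\theta\cdot\ell}\phi$ and $\Psi'=\omega\Psi$. So $\Psi$ equals a constant $c_0$ on $\{0\}\times M$, and $\omega c_0=c_0$. For $z\in\cX$ we have $|\Psi(z)|=\lim_n|\Psi(\cS_0^n(z))|=|c_0|$, whence $c_0\ne0$. We have shown that
\begin{equation}\label{eig}
\omega=1\quad\mbox{and}\quad\phi(0,p)=c_0e^{-i\theta\cdot\ell(p)}\ne0 .
\end{equation}
For the one-point process $\phi(0,\cdot)$ is $\Lambda'$-periodic, so \eqref{eig} forces $\theta\in2\pi\Lambda$. This proves part 4).

For $\theta=0$ the function $\phi-c_0$ is fixed by $P$ and vanishes on $\{0\}\times M$. By \eqref{eig} it is identically zero. So $1$ is a simple eigenvalue of $P$, and there is no other on the unit circle. Hence $P^n\phi$ converges exponentially fast in $\cB$ to a constant. Integrating with respect to one of the invariant measures constructed above, call it $\mu_*$, we identify the constant as $\langle\mu_*,\phi\rangle$. This proves part 3). \qed

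\smallskip
For the one-point and tangent processes, \eqref{key} gives $P\cW\le C\fe_{\nu/4}\le\frac12\cW+C$, which implies \eqref{drift}. Theorem \ref{gap}, and with it \eqref{pert}, is thus established for these two processes.

\subsection{Proof of Theorem \ref{pos}}\label{sec-var}
Let $\chi=-i\nabla_\theta h_\theta|_{\theta=0}$. The components of this corrector are real and belong to $\cB$. They are square integrable with respect to $\mu_*$, since $\langle\mu_*,\cV^2\rangle<+\infty$ by \eqref{key}. Differentiating $P_\theta h_\theta=e^{\lambda(\theta)}h_\theta$ at $\theta=0$ we see that
$$
\mathcal M_n=S_n-nb+\chi(Z_n)-\chi(Z_0)
$$
is a martingale. Start the process from $\mu_*$, so that the increments of $\mathcal M_n$ are stationary.

Suppose that $e\cdot\Sigma e\le0$ for some $e\in\R^d\setminus\{0\}$. Differentiating $e^{-in\theta\cdot b}\langle\mu_*,P_\theta^n1\rangle$ twice and using \eqref{pert}, we get
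$$
\E[e\cdot(S_n-nb)]^2=n\,e\cdot\Sigma e+O(1).
$$
Hence $\E(e\cdot\mathcal M_n)^2=n\E(e\cdot\mathcal M_1)^2$ is bounded, and $e\cdot\mathcal M_1=0$ a.s. Apply Lemma \ref{rigid} with $\Psi=e\cdot(\ell+\chi)$ and $\Psi'=\Psi+e\cdot b$. It shows that $e\cdot\ell(p)+e\cdot\chi(0,p)$ is constant on $M$. This is impossible, because $\chi(0,\cdot)$ is bounded and $e\cdot\ell$ is not. \qed

\subsection{Proof of part 2) of Theorem \ref{gap} for the two-point process}\label{sec-two}
Consider first the tangent process with $|v|=1$. Then $P_{is}^n1(z)=\E|v(n)|^{-s}$, and $v(n)=A_nv$ for a random matrix $A_n$ of determinant one. For any such matrix the mean of $|A_nv|^{-2}$ over the unit circle equals $1$, because the ellipse $\{v:|A_nv|\le1\}$ has area $\pi$. By Jensen's inequality the mean of $|A_nv|^{-s}$ is at most $1$ for $s\in[0,2]$.

Fix $w$ and $x$, and average \eqref{pert} over $v$. For small $s>0$ the mean of $h_{is}$ is close to $1$, so we must have $\lambda(is)\le0$. On the other hand
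$$
\lambda(is)=-bs+\tfrac12\Sigma s^2+O(s^3),
$$
and $\Sigma>0$ by Theorem \ref{pos}. Therefore the Lyapunov exponent $b$ is positive, and $\lambda(is)<0$ for all small $s>0$. For small $a$ we conclude that $\E|v(n)|^{-2a}\le C\sigma^n\cV(w)$. By \eqref{key} and the Cauchy--Schwarz inequality we can fix $N$ such that
\begin{equation}\label{tang}
\E\big[\cV(\xi(N))|v(N)|^{-a}\big]\le\tfrac14\cV(w),\qquad w\in V,\ x\in\R^2,\ |v|=1 .
\end{equation}

We return to the two-point process and take $L=N$. By \eqref{G} and \eqref{key},
\begin{equation}\label{crude}
P^j\cW(z)\le C\fe_{\nu/4}(w)U(p)\le C(1+\|w\|)^{-3}\cW(z),\qquad1\le j\le N .
\end{equation}
Hence there is $R$ such that $P^N\cW\le\frac12\cW$ where $\|w\|\ge R$.

Let $\|w\|\le R$ and $y=x+\tau v$, with $|v|=1$ and $\tau=r(x,y)$. Taylor's formula and Gronwall's inequality give
$$
\Big|\frac{y(N)-x(N)}\tau-v(N)\Big|\le C\tau e^{3G}\|\xi\|_\cE .
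$$
So $r(p_N)/\tau-|v(N)|\to0$ in probability as $\tau\to0$, uniformly in $w,x,v$. Both terms are at least $e^{-G}$, and $\cV(\xi(N))e^{2G}$ is bounded in $L^2(\P)$. It follows from \eqref{tang} that there is $\tau_0>0$ such that $P^N\cW\le\frac12\cW$ where $\|w\|\le R$ and $r\le\tau_0$.

On the remaining set $P^N\cW$ is bounded. Thus $P^N\cW\le\frac12\cW+C$ everywhere. Together with \eqref{crude} this gives \eqref{drift}. By Section \ref{sec-spec} the proof of Theorem \ref{gap} is complete. \qed

\appendix
\section{Estimates of the solutions}

\subsection{The stochastic convolution}
Since $Q:H\to V$ is Hilbert--Schmidt, $\zeta$ is continuous in $V$ and $\sup_t\E|\zeta(t)|_2^2<+\infty$. The Gaussian field $\nabla^3\cK\zeta(t,\cdot)$ is homogeneous, so its variance is bounded pointwise. Hence $\sup_t\E\|\nabla^3\cK\zeta(t)\|^4_{L^4}<+\infty$. As $W^{3,4}\subset C^2$, we get $\zeta\in\cE$ a.s. By Fernique's theorem $\|\zeta\|_\cE$ is tame.

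We shall use three bounded maps. The map $\cI$ sends $L^2(0,L;V)$ to $C([0,L];H^2)\cap L^2(0,L;H^3)$, which embeds in $\cE$. The map $w\mapsto e^{t\Delta}w$ sends $V$ to $\cE$, because
$$
\|\cK e^{t\Delta}w\|_{C^2}\le C|e^{t\Delta}w|_{5/2}\le Ct^{-3/4}\|w\|.
$$
By \eqref{bil}, $B$ sends pairs of elements of $C([0,L];V)\cap L^2(0,L;H^2)$ to $L^2(0,L;V)$.

\subsection{Proof of Proposition \ref{mom}}
By It\^o's formula,
$$
d|\xi|^2=({\rm tr}\,Q^2-2\|\xi\|^2)dt+2\langle\xi,QdW\rangle .
$$
Since $\|\xi\|\ge2\pi|\xi|$, for small $\nu$ we have the familiar bounds (cf. \cite{HM,KPS})
\begin{equation}\label{expo}
\E e^{\nu Y}\le C\fe_{2\nu}(w),\qquad\E\fe_\nu(\xi(t))\le C\exp\{\nu e^{-4\pi^2t}|w|^2\},\quad t\ge0 .
\end{equation}
The first follows from the exponential martingale inequality. For the second, apply It\^o's formula to $\exp\{\nu e^{-4\pi^2(t-s)}|\xi(s)|^2\}$, $s\le t$. In particular $Y$ and $\exp\{\int_0^L\|\xi\|^{4/3}dt\}$ are tame.

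The function $\tilde\xi=\xi-\zeta$ solves $\partial_t\tilde\xi=\Delta\tilde\xi-B(\xi,\xi)$. By \eqref{bil} and Young's inequality,
$$
\frac d{dt}\|\tilde\xi\|^2+\frac12|\tilde\xi|_2^2\le|\zeta|_2^2+C|\xi|^4\|\xi\|^2 .
$$
Integrating with the weights $1$ and $t$ we obtain
\begin{align}
\sup_{t\le L}\|\xi\|^2+\int_0^L|\xi|_2^2dt&\le C(\|w\|^2+\|\zeta\|_\cE^2+Y^3),\label{h1}\\
\sup_{t\le L}t\|\xi\|^2+\int_0^Lt|\xi|_2^2dt&\le C(\|\zeta\|_\cE^2+Y+Y^3).\label{h1t}
\end{align}
Split the Fourier series of $\xi$ at $|k|=1+|\xi|_2$. The Cauchy--Schwarz inequality gives the Brezis--Gallouet type bound
$$
\|\nabla u\|_\infty\le C\|\xi\|\log^{1/2}(3+|\xi|_2)+C\le\ep\|\xi\|^2+C_\ep\log(3+|\xi|_2).
$$
Since $\log t$ is integrable at $0$, Jensen's inequality yields
$$
G\le\ep Y+C_\ep\log\Big(3+\int_0^Lt|\xi|_2^2dt\Big)
$$
for every $\ep>0$. By \eqref{expo} and \eqref{h1t}, $e^G$ is tame. This proves part 1).

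By \eqref{h1t}, $\sup_{1\le t\le L}\|\xi(t)\|$ is tame. The Cauchy--Schwarz inequality and the second bound of \eqref{expo}, used with $4\nu$, give \eqref{key}. The uniformity in $t\ge1$ follows from the Markov property at time $t-1$. This proves part 2).

Finally,
\begin{equation}\label{mild}
\xi=e^{t\Delta}w+\zeta-\cI B(\xi,\xi).
\end{equation}
By \eqref{bil} and \eqref{h1}, the norm of $B(\xi,\xi)$ in $L^2(0,L;V)$ is at most $(1+\|w\|)^2\eta$. Hence so are $\|\xi\|_\cE$ and $|\xi(L)-\zeta(L)|_2$. The law of $\zeta(L)$ does not depend on $w$, and $H^2$ is compactly embedded in $V$. This proves part 3). \qed

\subsection{Proof of Proposition \ref{reg}}
\subsubsection*{Parts 2) and 3)} The bound on $\|\xi\|_\cE$ has just been proved. Let $(\rho,\delta p)$ solve \eqref{lin} on $[t,1]$. Using $|\langle B(\rho,\xi),\rho\rangle|\le C|\rho|^{3/2}\|\rho\|^{1/2}\|\xi\|$ and \eqref{bil}, we get
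\begin{equation}\label{linen}
\frac d{ds}|\rho|^2+\|\rho\|^2\le C\|\xi\|^{4/3}|\rho|^2,\qquad\frac d{ds}\|\rho\|^2+|\rho|_2^2\le C\|\xi\|^2\|\rho\|^2 .
\end{equation}
The first inequality gives $\int_t^1\|\rho\|^2ds\le\eta|\rho(t)|^2$. The second, with \eqref{h1}, gives
\begin{align*}
\|\rho(1)\|^2+\int_t^1|\rho|_2^2ds&\le(1+\|w\|)^2\eta\,\|\rho(t)\|^2,\\
(1-t)\|\rho(1)\|^2+\int_t^1(s-t)|\rho|_2^2ds&\le(1+\|w\|)^2\eta\,|\rho(t)|^2 .
\end{align*}
We have $\|\cK\rho\|_\infty\le C\|\rho\|$ and $\|\nabla\cK\rho\|_\infty\le C\|\rho\|^{1/2}|\rho|_2^{1/2}$. By H\"older's inequality,
$$
\int_t^1\|\cK\rho\|_\infty ds\le\eta|\rho(t)|,\qquad\int_t^1\|\nabla\cK\rho\|_\infty ds\le(1+\|w\|)\eta|\rho(t)| .
$$
For the tangent process \eqref{lin} implies
\begin{align*}
|\delta\dot x|&\le\|\nabla u\|_\infty|\delta x|+\|\cK\rho\|_\infty,\\
|\delta\dot v|&\le\|\nabla u\|_\infty|\delta v|+|v|\big(\|\nabla^2u\|_\infty|\delta x|+\|\nabla\cK\rho\|_\infty\big).
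\end{align*}
The same inequalities hold for the two-point process, with $\delta y-\delta x$ and $r$ in place of $\delta v$ and $|v|$. By Gronwall's inequality, $\sup|\delta x|\le\eta(|\delta x(t)|+|\rho(t)|)$. A second application bounds the norm of $\delta p(1)$ by $(1+\|w\|)^2\eta$ times the sum of $|\rho(t)|$ and the norm of $\delta p(t)$. Parts 2) and 3) follow.

\subsubsection*{Parts 1) and 4)} For every $(w,\zeta)\in V\times\cE$, the deterministic two dimensional theory gives a unique solution of \eqref{mild} in $C([0,L];V)\cap L^2(0,L;H^2)$, see \cite{KS}. By \eqref{mild} it belongs to $\cE$. The operator $1+\cI B_s(\xi,\cdot)$ is invertible on $\cE$, by the estimates \eqref{linen} with a source term. The implicit function theorem shows that $(w,\zeta)\mapsto\xi\in\cE$ is $C^1$.

The map $\xi\mapsto\Theta_\xi$ is linear and continuous from $\cE$ to $L^1(0,L;C^1_{\rm loc})$. The solution of an ordinary differential equation is a $C^1$ function of a vector field in that space and of the initial point. This proves part 1).

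In the variables of part 4) the vector field reads
$$
\Theta_\xi^\tau(x,v)=\Big(u(x),\int_0^1\nabla u(x+s\tau v)v\,ds\Big),\qquad\tau\ge0 .
$$
It is jointly continuous in $(\xi,\tau)$ with values in $L^1(0,L;C^1_{\rm loc})$. Moreover, $\Theta_\rho^\tau(p)$ is locally Lipschitz in $(p,\tau)$ with constant $C\|\cK\rho\|_{C^2}$. Part 4) follows from the variation of constants formula for $\delta p$.

\subsubsection*{Part 5)} For $\zeta=0$ the norm $|\xi(t)|$ decays exponentially. Apply \eqref{h1t} on the intervals $[n,n+2]$, where $Y\le2|\xi(n)|^2$. It shows that $\|\xi(n+1)\|$ and $\int_{n+1}^{n+2}|\xi|_2^2dt$ decay exponentially as well. Hence $\int_0^\infty\|\nabla u\|_\infty dt<+\infty$. So $p_t$ converges, and $|v|$ or $r$ stays bounded away from zero. \qed

\end{document}
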